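# A short proof of the linear theory for filtering multiscale systems with model error

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we revisit the theorem of Berry and Harlim on filtering a linear slow–fast system with a scalar reduced model. It states that one choice of parameters, unique up to order $\epsilon^2$, makes the reduced filter optimal and consistent and also reproduces the equilibrium variance. The original proof expands a matrix Riccati equation and the Lyapunov equation of the coupled signal and filter. We give a proof that needs neither expansion. A partial fraction shows that the autocovariance of the slow variable is within $\mathcal O(\epsilon^2)$ of a single exponential, and the Cauchy–Schwarz inequality transfers this estimate to the filter. Uniqueness then reduces to a linear equation for the damping coefficient. The same argument proves, in the steady state, the $\mathcal O(\epsilon^4)$ mean square convergence that Berry and Harlim conjectured.

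*Keywords: filtering; multiscale systems; model error; stochastic parameterization; Wiener–Hopf equation*

## 1. Introduction

A filter that omits the fast scales of a system can fail in two ways. Its state estimate may be inaccurate, and the uncertainty that it reports may differ from the error that it makes. Averaging removes both problems in the limit of infinite scale separation [1]. For linear systems one can also split the full filter exactly into slow and fast filters [2]. For a moderate scale gap $\epsilon$, Gottwald and Harlim [3] improved the averaged filter with an additive noise correction. Berry and Harlim [4] then showed that correcting both the damping and the noise gives a scalar filter that is optimal and consistent up to order $\epsilon^2$, and that this correction is unique. This is Theorem 2.2 of [4], the main result of their linear theory; see [5] for a review.

The only proof known to us is the one in [4]. It expands the three components of the Riccati equation of the full filter, and then the six components of the Lyapunov equation for the signal and the reduced estimate. Each required property is checked on the resulting rational expressions. The distance between the two mean estimates is left as a conjecture, because that method would need a Lyapunov system with fifteen unknowns.

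Outside of filtering, reduced linear models have been assessed through their equilibrium statistics. Hudson and Li [6] estimate the autocovariance error of corrected Markovian models for reversible linear systems. Colangeli, Duong and Muntean [7] construct reductions that retain the slow spectrum and the stationary covariance. This point of view suggests two questions:

1. Can the theorem of [4] be read off from the autocovariance of the slow variable, without computing the full filter?
2. Does the autocovariance also control the distance between the reduced and the optimal mean estimates?

We answer both affirmatively for the filtering problem of [4],

$$
\begin{aligned}
dx&=(a_{11}x+a_{12}y)\,dt+\sigma_x\,dW_x,\\
dy&=\frac1\epsilon(a_{21}x+a_{22}y)\,dt+\frac{\sigma_y}{\sqrt\epsilon}\,dW_y,\\
dz&=x\,dt+\sqrt R\,dV,
\end{aligned}\tag{1.1}
$$

under the following assumptions, which are also made there.

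I) The Wiener processes $W_x,W_y,V$ are independent, and $\sigma_x,\sigma_y,R>0$.

II) The fast and the averaged dynamics are stable: $a_{22}<0$ and $\tilde a:=a_{11}-a_{12}a_{21}/a_{22}<0$.

Our tools are classical. We use the Wiener–Hopf characterization of the optimal linear estimate [8], and we bound an error by a residual using coercivity, as in the lemmas of Céa and Strang [9]. Related bounds for misspecified covariances appear in Gaussian process regression [10]. The parameters, the optimality criterion and the theorem are those of [4]. Our contribution is the route through the autocovariance, together with the resulting bound on the mean estimates.

In Section 2 we state the theorem and apply it to parameter estimation. Section 3 is a short discussion. Appendix A proves the two lemmas on which the argument rests, and Appendix B deduces the theorem.

## 2. Linear theory

We filter the observations $z$ of (1.1) with the reduced model

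$$
dX=aX\,dt+\sigma_X\,dW_X,\qquad \sigma_X>0.\tag{2.1}
$$

The steady state *covariance estimate* $\tilde s>0$ and the mean estimate $\tilde x$ of the reduced filter satisfy

$$
\frac{\tilde s^2}{R}=2a\tilde s+\sigma_X^2,\qquad
d\tilde x=a\tilde x\,dt+K(dz-\tilde x\,dt),\qquad K=\frac{\tilde s}{R}.\tag{2.2}
$$

This filter is stable, with decay rate $b:=K-a=\sqrt{a^2+\sigma_X^2/R}>0$. Its error is $e=x-\tilde x$, and its *actual error covariance* is $E_{11}=\mathbb E[e^2]$. We write $\hat x$ for the Kalman–Bucy estimate of $x$ based on the full model, and $\hat s_{11}=\mathbb E[(x-\hat x)^2]$.

For small $\epsilon$ the signal is stable as well (Lemma 1), so the limits as $t\to\infty$ of all these moments are their stationary values. We therefore work with stationary processes on the whole time axis, evaluated at time zero unless another time is indicated. The autocovariance of the slow variable is $c(t)=\mathbb E[x(t)x(0)]$. When $a<0$, that of the reduced model is

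$$
c_X(t)=-\frac{\sigma_X^2}{2a}\,\mathrm e^{a|t|}.\tag{2.3}
$$

All $\mathcal O$ terms refer to $\epsilon\to0$, with the coefficients in (1.1) fixed.

### (a) The optimal reduced filter

With $\hat a=a_{12}a_{21}/a_{22}^2$, the parameters found in [4] are

$$
a_*=\tilde a(1-\epsilon\hat a),\qquad
\sigma_*^2=\sigma_x^2(1-2\epsilon\hat a)+\epsilon\sigma_y^2\frac{a_{12}^2}{a_{22}^2}.
$$

Four properties of the reduced filter are of interest:

$$
\begin{aligned}
\tilde s&=\hat s_{11}+\mathcal O(\epsilon^2) &&\text{(optimal covariance)}, &&\text{(P1)}\\
\mathbb E[e\tilde x]&=\mathcal O(\epsilon^2) &&\text{(optimal mean, in the sense of orthogonality)}, &&\text{(P2)}\\
E_{11}&=\tilde s+\mathcal O(\epsilon^2) &&\text{(consistency)}, &&\text{(P3)}\\
-\sigma_X^2/(2a)&=c(0)+\mathcal O(\epsilon^2) &&\text{(equilibrium variance)}. &&\text{(P4)}
\end{aligned}
$$

**Theorem 2.1.** *Let $a$ and $\sigma_X$ depend on $\epsilon$ and remain bounded as $\epsilon\to0$.*

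*(i) Existence. If*

$$
a=a_*+\mathcal O(\epsilon^2),\qquad \sigma_X^2=\sigma_*^2+\mathcal O(\epsilon^2),\tag{2.4}
$$

*then (P1)–(P4) hold. Moreover, $\mathbb E[(\hat x-\tilde x)^2]=\mathcal O(\epsilon^4)$.*

*(ii) The manifold of optimal covariance. Property (P1) holds if and only if*

$$
\sigma_X^2=\sigma_*^2-2(a-a_*)\hat s_{11}+\mathcal O(\epsilon^2).\tag{2.5}
$$

*(iii) Uniqueness. If (P1) holds together with either (P2) or (P4), then (2.4) holds.*

Parts (i) and (iii) contain Theorem 2.2 of [4], and (2.5) is the manifold of Theorem 2.1 of [4], to which that theorem refers. The last assertion of (i) is the steady state form of the conjecture in [4].

As in the proof in [4], optimality in the uniqueness statement includes the orthogonality condition (P2). It is noted there that (P1) and (P3) alone fix the parameters only up to order $\epsilon$; we confirm this in Remark 1 of Appendix B. Boundedness of the parameters is implicit in the expansions of [4]. Remark 2 shows that it follows from (P1) and either (P3) or (P4), so it excludes no filter that is both optimal and consistent.

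The proof proceeds as follows. Lemma 1 shows that $c-c_X=\mathcal O(\epsilon^2)$ for the parameters $(a_*,\sigma_*^2)$. Lemma 2 shows that the defects in (P1)–(P3) are controlled by $c-c_X$. Together they give existence. On the manifold (2.5), each of (P2) and (P4) becomes a linear equation for $a$ with root $a_*$, and this gives uniqueness.

### (b) Estimating the parameters from equilibrium statistics

The Mean Stochastic Model [11] fits (2.1) to the variance $c(0)$ and the correlation time $T=c(0)^{-1}\int_0^\infty c(t)\,dt$, by setting $a=-1/T$ and $\sigma_X^2=2c(0)/T$. We recover Corollary 2.3 of [4], including its assertion about the mean.

**Corollary 2.2.** *The steady state filter based on the Mean Stochastic Model satisfies (P1)–(P4) and $\mathbb E[(\hat x-\tilde x)^2]=\mathcal O(\epsilon^4)$.*

*Proof.* Lemma 1 with $p=\infty$ and $p=1$ gives $c(0)=-\sigma_*^2/(2a_*)+\mathcal O(\epsilon^2)$ and $T=-1/a_*+\mathcal O(\epsilon^2)$. Hence (2.4) holds. ∎

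## 3. Summary and discussion

In this paper we derived the linear theory of [4] from a single expansion, that of the autocovariance of the slow variable. A linear filter depends on the signal only through this function, which explains why the same parameters serve for filtering and for equilibrium statistics. The fast variable enters only in Lemma 1, and the gain of the full filter is never computed.

Property (P1) could also be obtained from Lemma 1 and the Yovits–Jackson formula, which expresses $\hat s_{11}$ as a spectral integral (see [12]). Lemma 2 makes that formula unnecessary and controls the mean estimate at the same time.

Our results concern the steady state. We make no claim about the transient from arbitrary initial statistics, or about the nonlinear examples of [4].

## Appendix A. The autocovariance and its effect on the filter

Let $\|\cdot\|_p$ denote the norm of $L^p(\mathbb R)$, with $p\in\{1,2,\infty\}$. For $(a,\sigma_X^2)$ near $(\tilde a,\sigma_x^2)$, the derivatives of (2.3) in these two parameters are bounded by $C(1+|t|)\mathrm e^{\tilde a|t|/2}$. Thus $c_X$ is a Lipschitz function of $(a,\sigma_X^2)$ in each of these norms. Put

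$$
v_*=-\frac{\sigma_*^2}{2a_*},\qquad c_*(t)=v_*\mathrm e^{a_*|t|}.
$$

**Lemma 1.** *For small $\epsilon$ the signal in (1.1) is stable, and $\|c-c_*\|_p=\mathcal O(\epsilon^2)$.*

*Proof.* The eigenvalues of the drift matrix $A_\epsilon$ of $(x,y)$ solve $(\lambda-a_{11})(\epsilon\lambda-a_{22})=a_{12}a_{21}$. At $\epsilon=0$ this equation has the simple root $\tilde a$. By the implicit function theorem there is a real eigenvalue $\lambda=\tilde a+\mathcal O(\epsilon)$, and then

$$
\lambda=a_{11}-\frac{a_{12}a_{21}}{a_{22}-\epsilon\lambda}
=\tilde a-\epsilon\hat a\lambda+\mathcal O(\epsilon^2)=a_*+\mathcal O(\epsilon^2).
$$

The other eigenvalue $\mu$ satisfies $\lambda\mu=\det A_\epsilon=\tilde a a_{22}/\epsilon$. So both are negative, and $1/\mu=\mathcal O(\epsilon)$.

The first row of $(i\omega-A_\epsilon)^{-1}$ is $(i\omega-a_{22}/\epsilon,\ a_{12})$ divided by $(i\omega-\lambda)(i\omega-\mu)$. With $q=\sigma_x^2+\epsilon\sigma_y^2a_{12}^2/a_{22}^2$, the spectral density of $x$ is therefore

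$$
\frac{\sigma_x^2\omega^2+qa_{22}^2/\epsilon^2}{(\omega^2+\lambda^2)(\omega^2+\mu^2)}
=\frac{P}{\omega^2+\lambda^2}+\frac{\sigma_x^2-P}{\omega^2+\mu^2},
$$

where

$$
P=\frac{qa_{22}^2/\epsilon^2-\sigma_x^2\lambda^2}{\mu^2-\lambda^2}
=q\,\frac{\lambda^2}{\tilde a^2}+\mathcal O(\epsilon^2)=\sigma_*^2+\mathcal O(\epsilon^2).
$$

Inverting the Fourier transform gives

$$
c(t)=-\frac{P}{2\lambda}\,\mathrm e^{\lambda|t|}-\frac{\sigma_x^2-P}{2\mu}\,\mathrm e^{\mu|t|}.
$$

The first term is (2.3) with parameters $(\lambda,P)$, so it is within $\mathcal O(\epsilon^2)$ of $c_*$ in each norm. The second term has norm $\mathcal O(\epsilon^2)$, because $\sigma_x^2-P$ and $1/\mu$ are both $\mathcal O(\epsilon)$. ∎

For $g\in L^1\cap L^2$ vanishing on $(-\infty,0)$, define the linear estimate

$$
Z(g)=\int_{-\infty}^0g(-t)\,dz(t)=\int_0^\infty g(t)\,x(-t)\,dt+\sqrt R\int_{-\infty}^0g(-t)\,dV(t).
$$

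The last two terms are independent, so

$$
\mathbb E[Z(g)^2]\ge R\,\|g\|_2^2.\tag{A.1}
$$

Solving (2.2) gives $\tilde x=Z(k)$, where $k(t)=K\mathrm e^{-bt}$ for $t\ge0$.

The only result that we quote is the steady state Kalman–Bucy theorem [8, 13], in the following form.

> Suppose that one coordinate of a stable, stationary linear SDE is observed in independent white noise, as in (1.1). Then its Kalman–Bucy estimate has the form $Z(h)$, with $h$ decaying exponentially. The error is orthogonal to every $Z(g)$. Its variance is the corresponding diagonal entry of the nonnegative solution of the algebraic Riccati equation.

In particular $\hat x=Z(h)$, and $x-\hat x$ is orthogonal to $\hat x-\tilde x=Z(h-k)$. Hence

$$
E_{11}=\hat s_{11}+D,\qquad D:=\mathbb E[(\hat x-\tilde x)^2].\tag{A.2}
$$

**Lemma 2.** *Let $a<0$ and $\delta=c-c_X$. Then*

$$
|\mathbb E[e\tilde x]|\le2\|\delta\|_\infty,\qquad
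|E_{11}-\tilde s|\le4\|\delta\|_\infty,\qquad
D\le\frac4R\|\delta\|_2^2.
$$

*Proof.* Since $e=x-Z(k)$ and $V$ is independent of $x$,

$$
\mathbb E[ex]=(c-k*c)(0),\qquad
\mathbb E[eZ(g)]=\int g\,(c-k*c-Rk)\,dt.
$$

If the signal were the stationary solution $X$ of (2.1), the same formulas would hold with $c_X$ in place of $c$. In that case $Z(k)$ is the exact Kalman–Bucy estimate, so the left sides equal $\tilde s$ and $0$. Subtracting the two pairs of formulas, and writing $\rho=\delta-k*\delta$, we obtain

$$
\mathbb E[ex]=\tilde s+\rho(0),\qquad \mathbb E[eZ(g)]=\int g\rho\,dt.\tag{A.3}
$$

Because $\|k\|_1=K/(K-a)<1$, Young's inequality gives $\|\rho\|_p\le2\|\delta\|_p$.

Taking $g=k$ in (A.3) proves the first bound. The second follows from $E_{11}=\mathbb E[ex]-\mathbb E[e\tilde x]$. For the third, take $g=h-k$. Then $e=(x-\hat x)+Z(g)$ with orthogonal summands. By (A.3), the Cauchy–Schwarz inequality and (A.1),

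$$
D=\mathbb E[eZ(g)]\le\|\rho\|_2\|g\|_2\le2\|\delta\|_2\sqrt{D/R}.\qquad∎
$$

## Appendix B. Proof of existence and uniqueness

*Proof of Theorem 2.1.* **(i)** Under (2.4) we have $a<0$ for small $\epsilon$. Lemma 1 and the Lipschitz property of $c_X$ give $\|c-c_X\|_p=\mathcal O(\epsilon^2)$. Evaluating at $t=0$ gives (P4). Lemma 2 gives (P2), (P3) and $D=\mathcal O(\epsilon^4)$. Then (P1) follows from (P3) and (A.2).

For the remaining parts, let $s_*$ be the value of $\tilde s$ at the parameters $(a_*,\sigma_*^2)$. By (i) and (2.2),

$$
\hat s_{11}=s_*+\mathcal O(\epsilon^2),\qquad
c(0)=v_*+\mathcal O(\epsilon^2),\qquad
\frac{s_*^2}{R}=-2a_*(v_*-s_*).\tag{B.1}
$$

Since $(a_*,\sigma_*^2)\to(\tilde a,\sigma_x^2)$, both $s_*$ and $v_*-s_*$ have positive limits.

**(ii)** As in [4], we subtract two scalar Riccati equations, here those for $\tilde s$ and $s_*$:

$$
\sigma_X^2-\sigma_*^2+2(a-a_*)s_*=(\tilde s-s_*)\Big(K-2a+\frac{s_*}R\Big).
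$$

The last factor is bounded, and it exceeds $s_*/R$ because $K-2a=\sigma_X^2/\tilde s>0$. With (B.1), this proves the equivalence.

**(iii)** Assume (P1). By (2.5), it suffices to show that $a-a_*=\mathcal O(\epsilon^2)$.

Suppose first that (P4) holds. Then

$$
\sigma_X^2=-2av_*+\mathcal O(\epsilon^2)=\sigma_*^2-2(a-a_*)v_*+\mathcal O(\epsilon^2).
$$

Comparing with (2.5) gives $(a-a_*)(v_*-s_*)=\mathcal O(\epsilon^2)$, as required.

To treat (P2), apply Itô's formula to $\tilde x^2$, using $d\tilde x=(a\tilde x+Ke)\,dt+K\sqrt R\,dV$. Stationarity and $\mathbb E[\tilde x^2]=\mathbb E[x\tilde x]-\mathbb E[e\tilde x]$ give

$$
-2b\,\mathbb E[e\tilde x]=2a\,\mathbb E[x\tilde x]+K\tilde s.
$$

By Lemma 1 with $p=1$,

$$
\mathbb E[x\tilde x]=\int kc\,dt=\frac{Kv_*}{b-a_*}+\mathcal O(\epsilon^2).
$$

By (P1), $\tilde s=s_*+\mathcal O(\epsilon^2)$, so $K=s_*/R+\mathcal O(\epsilon^2)$ is bounded away from zero. Multiplying by the bounded factor $(b-a_*)/K$ and using the last identity in (B.1), we find

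$$
\begin{aligned}
-\frac{2b(b-a_*)}{K}\,\mathbb E[e\tilde x]
&=2av_*+s_*\Big(\frac{s_*}{R}-a-a_*\Big)+\mathcal O(\epsilon^2)\\
&=(a-a_*)(2v_*-s_*)+\mathcal O(\epsilon^2).
\end{aligned}\tag{B.2}
$$

Since $2v_*-s_*$ has a positive limit, (P2) implies $a-a_*=\mathcal O(\epsilon^2)$. ∎

**Remark 1.** Given (P1), consistency (P3) is equivalent to $a=a_*+\mathcal O(\epsilon)$. Indeed, by (A.2), consistency then means $D=\mathcal O(\epsilon^2)$. If $a=a_*+\mathcal O(\epsilon)$, then (2.5) and Lemma 1 give $\|c-c_X\|_2=\mathcal O(\epsilon)$, and Lemma 2 gives $D=\mathcal O(\epsilon^2)$. Conversely, if $D=\mathcal O(\epsilon^2)$, then $\mathbb E[e\tilde x]=\mathbb E[(\hat x-\tilde x)\tilde x]=\mathcal O(\epsilon)$, and (B.2) gives $a=a_*+\mathcal O(\epsilon)$.

**Remark 2.** Property (P1) with either (P3) or (P4) forces the parameters to be bounded. Under (P1) the gain $K$ is bounded, while $a<K$ and $\sigma_X^2=\tilde s(K-2a)$. So we need only exclude $a\to-\infty$ along a sequence $\epsilon\to0$. Along such a sequence $k\to0$ in $L^1\cap L^2$, so $E_{11}-c(0)\to0$. Also $-\sigma_X^2/(2a)-\tilde s=-\tilde sK/(2a)\to0$. Either (P3) or (P4) would then give $v_*-s_*\to0$, a contradiction.
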